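\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Fractional mean curvature flow for rough sets]{Optimal convergence of the volume preserving fractional mean curvature flow for rough initial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
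We show that the volume preserving fractional mean curvature flow starting from an arbitrary convex body has a unique solution, which is smooth for all positive times and converges to a ball. We determine the optimal exponential rate. The same conclusions hold for an explicit class of nonconvex Lipschitz sets, but not for all star-shaped sets, which may become singular in every dimension. The main step is a scale invariant estimate of all derivatives of the flow in terms of a Lipschitz constant of any size.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $s\in(0,1)$. The fractional mean curvature of a smooth set $E\subset\R^{n+1}$ at $x\in\pa E$ is the principal value
\[
H_E(x)=\int_{\R^{n+1}}\frac{1-2\chi_E(y)}{|x-y|^{n+1+s}}\,dy .
\]
This paper concerns the evolution law
\begin{equation}\label{flow}
V_t=\bar H_{E_t}-H_{E_t}\qquad\text{on }\pa E_t,
\end{equation}
where $V_t$ is the outer normal velocity and $\bar H_{E_t}$ is the mean value of $H_{E_t}$ over $\pa E_t$. The flow keeps the volume fixed and decreases the fractional perimeter of \cite{CRS}. Its only smooth bounded equilibria are balls \cite{CFSW,CFMN}. Julin and La Manna \cite{JL1} proved that it has a classical solution for a short time if the initial set is of class $C^{1,1}$.

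For convex sets the model is Huisken's theorem \cite{Hui} on the classical flow. Its fractional version was reached in several steps. Convexity is preserved by \cite{CNR}. Cinti, Sinestrari and Valdinoci \cite{CSV2} bounded the radii and the fractional curvature along the flow, and Cesaroni and Novaga \cite{CN1} proved that the ball is exponentially stable. Finally, Julin and La Manna \cite{JL2} showed that the flow of a convex $C^{1,1}$ set stays smooth and converges exponentially to a ball. This is the closest earlier result. Its proof starts from a bound on the initial curvature, so it does not apply to a polytope, and it does not identify the rate.

Less is known for rough data. For entire Lipschitz graphs moving by $V=-H$, a $C^{1+\alpha}$ estimate is proved in \cite{CN0}, but smoothness is obtained there for cones or for data with bounded curvature. Whether Lipschitz continuity alone suffices, as it does in the classical case \cite{EH}, is mentioned as open in \cite{JL2}. A perturbative theory for Lipschitz graphs is developed in \cite{CHN}.

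Here we remove the regularity assumption, find the optimal rate, and go beyond convexity. For $h:\Si^n\to(0,\infty)$ let $E[h]=\{\tau\omega:\omega\in\Si^n,\ 0\le\tau<h(\omega)\}$. If $h_0$ is Lipschitz, a \emph{solution starting from} $E[h_0]$ is a smooth flow $(E_t)_{t\in(0,T)}$ which satisfies \eqref{flow} and has the form $E_t=E[h(t)]$ for small $t$, where the functions $h(t)$ are uniformly Lipschitz and tend uniformly to $h_0$ as $t\to0$. When $E_0$ is convex, this includes every smooth convex flow satisfying \eqref{flow} and attaining $E_0$ in the Hausdorff distance. We set
\[
\mu=\frac{n+1+s}{n+1-s}\cdot\frac{2^{1-s}\pi^{n/2}\,\Gamma(\frac{1-s}2)}{\Gamma(\frac{n+1-s}2)},
\qquad
\rho_n=\frac12\Big(\frac1{|\Si^n|}\int_{\Si^n}(1-\omega_1)^{n+1}d\omega\Big)^{-\frac1{n+1}} .
\]
One has $\rho_1=1/\sqrt6$ and $\frac13<\rho_n<\frac12$ for all $n$.

\begin{mtheorem}
Let $E_0\subset\R^{n+1}$ be a bounded open set with $|E_0|=|B_1|$. Assume one of the following.
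\begin{itemize}
\item[(a)] $E_0$ is convex (and the origin is chosen in $E_0$).
\item[(b)] There is $0<\rho<\rho_n$ such that $\big||x|^2-|y|^2\big|\le2\rho|x-y|$ for all $x,y\in\pa E_0$.
\end{itemize}
Then $E_0=E[h_0]$ with $h_0$ Lipschitz, and there is a unique solution starting from $E_0$. It exists for all $t>0$, and it remains convex in case \textup{(a)} and satisfies \textup{(b)} in case \textup{(b)}. There are $x_0\in\R^{n+1}$, $T>0$ and a spherical harmonic $Y$ of degree two such that for $t\ge T$ and all $k\in\N$
\begin{equation}\label{expansion}
E_t=x_0+E[1+v(t)],\qquad \|v(t)\|_{C^k}\le C_ke^{-\mu t},\qquad \|v(t)-e^{-\mu t}Y\|_{C^k}\le C_ke^{-\mu't},
\end{equation}
where $\mu'=\mu'(n,s)>\mu$. Apart from $n,s,k$, the constants $T$ and $C_k$ depend only on the diameter of $E_0$ in case \textup{(a)}, and only on $\rho$ in case \textup{(b)}. The rate $\mu$ is optimal: there are smooth convex initial sets for which $Y\neq0$.
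\end{mtheorem}

Condition (b) says that the perpendicular bisector of every chord meets $\bar B_\rho$. It allows corners and does not imply convexity. It is a form of the $\rho$-reflection property of Feldman and Kim \cite{FK}, which Kim and Kwon \cite{KK} used for the classical volume preserving flow.

Both cases come from a result on star-shaped sets. Let $\cS(r,R)$ be the family of sets $E=E[h]$ of volume $|B_1|$ such that $h$ is Lipschitz, $h\le R$, and $x\cdot\nu\ge r$ a.e.\ on $\pa E$, where $\nu$ is the outer normal. Every $E[h]$ of volume $|B_1|$ with $h$ positive and Lipschitz belongs to such a family.

\begin{theorem}\label{thm:star}
Let $E_0\in\cS(r,R)$.
\begin{itemize}
\item[(i)] There is a unique solution starting from $E_0$. Its maximal time of existence $T_{\max}$ exceeds some $\tau=\tau(n,s,r,R)>0$, and
\[
\|h(t)\|_{C^k(\Si^n)}\le C(n,s,k,r,R)\,t^{-\frac{k-1}{1+s}}\qquad\text{for }0<t\le\tau,\ k\ge1 .
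\]
\item[(ii)] Suppose that there are $r',R'>0$ such that every $E_t$, $t<T_{\max}$, has a translate in $\cS(r',R')$. Then $T_{\max}=\infty$ and \eqref{expansion} holds, with constants depending only on $n,s,k,r',R'$.
\item[(iii)] There is $\eps=\eps(n,s,r,R)>0$ such that \textup{(ii)} applies whenever $|\operatorname{conv}(E_0)\setminus E_0|\le\eps$.
\end{itemize}
\end{theorem}

It is natural to ask whether star-shapedness alone gives global smoothness. It does not.

\begin{theorem}\label{thm:pinch}
For every $n\ge1$ and $s\in(0,1)$ there is a smooth set in some $\cS(r,R)$ for which $T_{\max}<\infty$.
\end{theorem}

We do not claim that $\rho_n$ is the largest possible threshold in (b). We also do not treat weak solutions past singularities, for which see \cite{DKK}.

We now describe the proof. At the Lipschitz level the equation is critical, and so is the best available bound on the Lagrange multiplier $\bar H$ (Lemma \ref{lem:forcing}). The gradient of the boundary solves a linear nonlocal equation whose drift contains both $\bar H$ and the unbounded quantity $H$. We prove a H\"older estimate for this equation with a barrier of the type introduced by Silvestre \cite{Sil}. The new point is to multiply the barrier by $1+|\nabla u|^2$, which produces a term that absorbs the drift. Convex functions of the solution play a similar role for elliptic systems \cite{Caf}. Higher regularity then follows from the quasilinear form of the curvature found in \cite{BFV} and the Schauder estimates of \cite{MP}. Uniqueness is again borderline, because the two solutions have different multipliers and the natural Gronwall coefficient is $C/t$. We use the energy to improve it to $o(1/t)$.

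Section 2 collects known results and bounds the multiplier. In Section 3 we write the equation in coordinates, and in Section 4 we prove the H\"older estimate. Section 5 contains the proof of Theorem \ref{thm:star}(i), and Section 6 that of the remaining parts and of the Main Theorem. Theorem \ref{thm:pinch} is proved in the Appendix.

\section{Notation and preliminary results}

We write
\[
K(z)=|z|^{-n-1-s},\qquad \ell_t=t^{\frac1{1+s}},\qquad \lambda(t)=\bar H_{E_t},\qquad P_s(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx .
\]
We use $K$ both on $\R^{n+1}$ and on $\R^n$. Singular integrals are principal values, and $\kappa$ is the classical mean curvature. Constants $c,C>0$ may depend on $n,s$ and on the parameters of the statement being proved. We use the standard interpolation inequalities between H\"older and Sobolev norms without comment.

On $\pa E[h]$ one has $x\cdot\nu=h^2/\sqrt{h^2+|\nabla h|^2}$. So the members of $\cS(r,R)$ satisfy $r\le h\le R$ and $|\nabla h|\le R^2/r$, and their perimeters and $s$-perimeters are bounded. An open subset of $B_R$ of volume $|B_1|$ which is star-shaped with respect to every point of $B_r$ belongs to $\cS(r,R)$.

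\subsection{The Schauder estimate}
For $v:\R^n\to\R$ let $\delta_zv(x)=v(x+z)-v(x)$ and $\delta_z^2v=\delta_zv+\delta_{-z}v$. Given a measurable $a(x,z,t)$, even in $z$, set
\[
\cA v(x,t)=\int_{\R^n}\delta_z^2v(x,t)\,a(x,z,t)K(z)\,dz .
\]
The following is a special case of the main theorem of Mikulevi\v cius and Pragarauskas \cite{MP}. No regularity in $z$ or $t$ is required.

\begin{theorem}\label{thm:MP}
Let $\beta\in(0,1)$ with $s+\beta\ne1$, and assume $a\ge1/C_0$ and $\|a(\cdot,z,t)\|_{C^\beta}\le C_0$. If $v\in C_c^\infty(\R^n\times(0,1])$, then
$\sup_t\|v\|_{C^{1+s+\beta}(\R^n)}\le C\sup_t\|\pa_tv-\cA v\|_{C^\beta(\R^n)}$.
\end{theorem}

We need a local version of arbitrary order.

\begin{lemma}\label{lem:schauder}
Let $\gamma>0$ with $\gamma,\gamma+s\notin\N$, and assume $a\ge1/C_0$ and $\|a(\cdot,z,t)\|_{C^\gamma}\le C_0$. Let $v$ be smooth on $\R^n\times[\frac12,1]$, with $v(0,t)=0$ and $\pa_tv=\cA v+f$ in $B_2\times[\frac12,1]$. Then
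\[
\|v(\cdot,1)\|_{C^{1+s+\gamma}(B_1)}\le CS,\qquad S:=\sup_t\big(\|\nabla v\|_{C^\gamma(\R^n)}+\|f\|_{C^\gamma(B_2)}\big).
\]
\end{lemma}

\begin{proof}
Write $\gamma=j+\beta$ with $j$ an integer and $\beta\in(0,1)$, and let $w$ be a space derivative of $v$ of order $j$. Any derivative $w'$ of order less than $j$ satisfies $\|\delta_z^2w'\|_{C^\beta}\le CS\min\{|z|^2,|z|\}$, and $\min\{|z|^2,|z|\}K(z)$ is integrable on $\R^n$. By the Leibniz rule, $\|\pa_tw-\cA w\|_{C^\beta(B_2)}\le CS$.

Take $\eta\in C_c^\infty(B_2\times(\frac12,1])$ equal to $1$ on $B_1\times\{1\}$. The function
\[
\delta_z^2(\eta w)-\eta\,\delta_z^2w=w\,\delta_z^2\eta+\delta_z\eta\,\delta_zw+\delta_{-z}\eta\,\delta_{-z}w
\]
has $C^\beta(\R^n)$ norm at most $CS\min\{|z|^2,|z|\}$: use the right side for $|z|\le1$ and the left side for $|z|>1$. Hence $\|(\pa_t-\cA)(\eta w)\|_{C^\beta(\R^n)}\le CS$, and Theorem \ref{thm:MP} applies.
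\end{proof}

\subsection{Preliminary results}
We rely on the following known facts.
\begin{itemize}
\item[(F1)] A smooth bounded set $E_0$ has a unique classical evolution by \eqref{flow} for a short time. It is smooth for $t>0$, and $\pa E_t\to\pa E_0$ in $C^1$ as $t\to0$. The time of existence is uniform in a $C^2$-neighbourhood of a given smooth set \cite{JL1}.
\item[(F2)] This evolution preserves convexity (\cite{CNR}, see also \cite{CSV2,JL2}). A convex body $E$ of volume $|B_1|$ has a translate in $\cS(r,R)$, with $r,R$ depending only on $n,s$ and an upper bound for $P_s(E)$ \cite[Proposition 3.1]{CSV2}.
\item[(F3)] A smooth bounded set with constant $H_E$ is a ball \cite{CFSW,CFMN}.
\end{itemize}
Next we recall the variation formulas, see \cite{FFMMM,SV} and \cite[Section 2]{CSV2}. If $X$ is tangent to $\pa E$ at $x$, then
\begin{equation}\label{Hboundary}
H(x)=\frac2s\int_{\pa E}(y-x)\cdot\nu(y)K(x-y)\,dy,\qquad X\cdot\nabla H(x)=2\int_{\pa E}X\cdot\nu(y)K(x-y)\,dy .
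\end{equation}
Define
\[
q(x)=\int_{\pa E}|\nu(x)-\nu(y)|^2K(x-y)\,dy,\qquad Jf(x)=2\int_{\pa E}(f(y)-f(x))K(x-y)\,dy+q(x)f(x).
\]
Along any smooth deformation with normal velocity $V$, the area element changes at the rate $\kappa V$, and
\begin{equation}\label{variation}
\dot\nu=-\nabla V,\qquad \dot H=-JV,\qquad \frac d{dt}P_s=\int_{\pa E}HV,
\end{equation}
where the dot is the derivative along normal trajectories. Translations and dilations give
\begin{equation}\label{invariance}
\int_{\pa E}H\nu=0,\qquad \int_{\pa E}H\,x\cdot\nu=(n+1-s)P_s(E),
\end{equation}
and along \eqref{flow} we have $\frac d{dt}P_s=-\int V^2$.

On the unit sphere, $q=sH_{B_1}$ and $J=-\mu_k$ on spherical harmonics of degree $k$. By \cite[Proposition 2.3]{FFMMM},
\begin{equation}\label{spectrum}
\mu_0<\mu_1=0<\mu_2<\mu_3<\cdots,\qquad \mu_2=\frac{n+1+s}{n+1-s}\,sH_{B_1}.
\end{equation}
Polar coordinates at a boundary point give $sH_{B_1}=2^{-s}\int_{\Si^n}|\omega_1|^{-s}d\omega$, so that $\mu_2=\mu$.

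Finally, let $f_E(z)=|E\triangle(E+z)|$. Then
\begin{equation}\label{cov}
P_s(E)=\frac12\int_{\R^{n+1}}f_EK\,dz,\qquad f_E(z)\le|z|\,\mathcal H^n(\pa E),\qquad |f_E-f_F|\le2|E\triangle F| .
\end{equation}
Splitting the integral at $|z|=|E\triangle F|$ shows that $|P_s(E)-P_s(F)|\le C|E\triangle F|^{1-s}$ for $E,F\in\cS(r,R)$.

\begin{lemma}\label{lem:forcing}
If a smooth solution stays in $\cS(r,R)$ on $[t_1,t_2]$ and $t_2-t_1\le1$, then
$\int_{t_1}^{t_2}|\lambda|\,dt\le C(t_2-t_1)^{\frac1{1+s}}$.
\end{lemma}

\begin{proof}
Multiply \eqref{flow} by $x\cdot\nu$ and integrate. By \eqref{invariance},
\[
(n+1)|B_1|\lambda=(n+1-s)P_s(E_t)+\int V\,x\cdot\nu,
\]
so $|\lambda|\le C(1+\|V\|_{L^2})$. Let $\theta=t_2-t_1$ and $D=\int_{t_1}^{t_2}\|V\|_{L^2}^2=P_s(E_{t_1})-P_s(E_{t_2})$. Then $|E_{t_1}\triangle E_{t_2}|\le C\sqrt{\theta D}$, and therefore $D\le C(\theta D)^{\frac{1-s}2}$. This means $D\le C\theta^{\frac{1-s}{1+s}}$. Hence $\int|\lambda|\le C(\theta+\sqrt{\theta D})\le C\theta^{\frac1{1+s}}$.
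\end{proof}

\section{Equation for the height function}

\subsection{Radial graphs}
For $E_t=E[h(t)]$ the flow reads
\begin{equation}\label{radial}
\pa_th=\mathcal F(h):=\frac{\sqrt{h^2+|\nabla h|^2}}h\,(\bar H-H).
\end{equation}
For $x,y\in\Si^n$ let
\[
D_1=\frac{h(x)-h(y)}{|x-y|},\qquad D_2=\frac{h(x)-h(y)-(x-y)\cdot\nabla h(y)}{|x-y|^2}.
\]
Then \eqref{Hboundary} and the area formula give, as in \cite{CFW,CN2},
\begin{equation}\label{Hradial}
H(h(x)x)=\frac2s\int_{\Si^n}\frac{D_1^2+\frac12h(x)h(y)-h(x)D_2}{\big(D_1^2+h(x)h(y)\big)^{\frac{n+1+s}2}}\,\frac{h(y)^{n-1}}{|x-y|^{n-1+s}}\,dy .
\end{equation}
The weight $|x-y|^{1-n-s}$ is integrable. Differentiating under simultaneous rotations of $x$ and $y$ shows that $h\mapsto H$ and $\mathcal F$ are smooth maps from positive functions in $C^{k+2}$ to $C^k$. They are bounded when $\|h\|_{C^{k+2}}$ and $1/h$ are bounded; see \cite[Section 3]{CN2}.

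\begin{lemma}\label{lem:radial}
\textup{(i)} If $h$, $1/h$ and $|\nabla h|$ are bounded by $C_0$, then $\|H\|_\infty\le C\|h\|_{C^2}^s$.

\textup{(ii)} Let $J_0$ be the operator which vanishes on constants and equals $-\mu_k$ on spherical harmonics of degree $k\ge1$. If $\|v\|_{C^1}\le\frac12$, then
\[
\mathcal F(1+v)=J_0v+Q(v),\qquad \|Q(v)\|_{C^0}\le C\|v\|_{C^1}\|v\|_{C^2}.
\]
\end{lemma}

\begin{proof}
For (i), insert $|D_2|\le C\min\{\|h\|_{C^2},|x-y|^{-1}\}$ in \eqref{Hradial}. For (ii), note that the first fraction in \eqref{Hradial} is affine in $D_2$, with coefficients that are smooth functions of $h(x),h(y),D_1$. So $H-H_{B_1}$ differs from its linearization by $O(\|v\|_{C^1}\|v\|_{C^2})$. By \eqref{variation} this linearization is $-Jv$. The area element and the prefactor in \eqref{radial} are $1+O(\|v\|_{C^1})$, and $J_0v$ is $Jv$ minus its mean value.
\end{proof}

\subsection{Cartesian graphs}
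Consider a smooth solution which stays in $\cS(r,R)$, and let $\delta=r/8$. Choose any unit vector as $e_{n+1}$ and write points as $(x,x_{n+1})$. At a boundary point with $|x|\le4\delta$ and $x_{n+1}>0$ we have $x_{n+1}\nu_{n+1}\ge r/2$, so $\nu_{n+1}\ge r/(2R)$. Hence $E_t\cap(B_{4\delta}\times(0,\infty))$ is the region below the graph of a function $U(\cdot,t)$ with $r/2\le U\le R$ and $|\nabla U|\le 2R/r$.

Fix $\zeta\in C_c^\infty(B_{4\delta})$ equal to $1$ on $B_{3\delta}$, and call $u=\zeta U$ a \emph{chart}. Every boundary point lies over the origin in some chart. Let $F_t$ be the subgraph of $u(\cdot,t)$ over $\R^n$. Integrating in the vertical variable, we find that $-H_{F_t}$ equals
\[
\cN[u](x)=2\int_{\R^n}G\Big(\frac{\delta_zu(x)}{|z|}\Big)\frac{dz}{|z|^{n+s}},\qquad G(\tau)=\int_0^\tau(1+\sigma^2)^{-\frac{n+1+s}2}d\sigma .
\]
Thus, with $p=\nabla u$ and $W=\sqrt{1+|p|^2}$,
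\begin{equation}\label{chart}
\pa_tu=W\big(\cN[u]+\lambda(t)+\Psi(x,t)\big)\qquad\text{for }x\in B_{2\delta}.
\end{equation}
Here $\Psi(x,t)$ is the value of $2K*(\chi_{E_t}-\chi_{F_t})$ at $(x,u(x,t))$. The sets $E_t$ and $F_t$ agree in $B_{3\delta}\times(0,\infty)$, so all space derivatives of this convolution are uniformly bounded on $B_{2\delta}\times[r/4,\infty)$.

We use two forms of $\cN$. First, since $G$ is odd, $W\cN[u]=\cA u$ with
\begin{equation}\label{coefficient}
a(x,z,t)=W(x,t)\int_0^1G'\Big(\frac{\theta\,\delta_zu(x,t)-(1-\theta)\,\delta_{-z}u(x,t)}{|z|}\Big)d\theta ,
\end{equation}
as in \cite{BFV,CN0}. This coefficient is even in $z$ and bounded below. It is bounded in $C^\gamma$, uniformly in $z$, whenever $p$ is. Second, $W\nabla\cN[u]=\cL p$, where
\[
\cL w(x)=\int_{\R^n}\delta_zw(x)\,k(x,z)\,dz,\qquad k(x,z)=2W(x)\,G'\Big(\frac{\delta_zu(x)}{|z|}\Big)K(z).
\]
The kernel satisfies $cK\le k\le CK$, but it is not even in $z$. The next lemma controls its odd part and the curvature by the same quantity.

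\begin{lemma}\label{lem:Gamma}
Let $u:\R^n\to\R$ be smooth with $|p|\le L$, let $\ell>0$, and set $\Gamma(x)=\int_{B_\ell}|\delta_zp(x)|^2K(z)\,dz$. Then
\[
|\cN[u](x)|+\Big|\int_{B_\ell}z\,k(x,z)\,dz\Big|+\int_{B_\ell}|z|\,|\delta_zp(x)|K(z)\,dz\le C(n,s,L,\ell)\big(1+\Gamma(x)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The bound on the third term is the Cauchy--Schwarz inequality, since $|z|^2K$ is integrable on $B_\ell$. In the first two terms the integrands become odd if $\delta_zu$ is replaced by $p(x)\cdot z$. The error made on $B_\ell$ is at most
\[
C\int_{B_\ell}|\delta_zu-p\cdot z|K\,dz\le C\int_0^1\!\int_{B_\ell}|z|\,|\delta_{\theta z}p|K\,dz\,d\theta\le C\int_{B_\ell}|z|\,|\delta_zp|K\,dz .
\]
The part of $\cN[u]$ with $|z|>\ell$ is bounded because $G$ is bounded.
\end{proof}

In a chart, with $\ell=\delta$, we have $\Gamma(0)\le Cq$, because $p\mapsto\nu$ is bi-Lipschitz on bounded sets. Therefore every smooth set in $\cS(r,R)$ satisfies
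\begin{equation}\label{Hq}
|H|\le C(1+q^{1/2}).
\end{equation}
For convex sets an estimate of this kind was proved in \cite{CSV2}.

\begin{lemma}\label{lem:star}
There is $\tau=\tau(n,s,r,R)\in(0,1)$ such that a smooth solution on $[0,T]$, $T\le\tau$, with $E_0\in\cS(r,R)$ stays in $\cS(r/2,2R)$.
\end{lemma}

\begin{proof}
Let $\phi=x\cdot\nu$. The tangential part $x^\top$ of $x$ satisfies
\[
x^\top\cdot\nu(y)=\phi(y)-\phi(x)\,\nu(x)\cdot\nu(y)-(y-x)\cdot\nu(y).
\]
By \eqref{Hboundary} this gives $x^\top\cdot\nabla H=J\phi-sH$, and then \eqref{variation} gives
\[
\dot\phi=J\phi+\lambda-(1+s)H .
\]
As long as $E_t\in\cS(r/2,2R)$, at a minimum point of $\phi$ we get from \eqref{Hq}
\[
\dot\phi\ge\tfrac r2q-|\lambda|-C(1+q^{1/2})\ge-C-|\lambda| .
\]
At a maximum point of $|x|$ we have $H\ge0$ and so $V\le|\lambda|$. By Lemma \ref{lem:forcing}, $\phi\ge r-C\ell_t$ and $h\le R+C\ell_t$. The claim follows by continuity.
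\end{proof}

\section{H\"older estimate for the gradient}

The following estimate is local, and $L$ need not be small.

\begin{proposition}\label{prop:holder}
Let $\ell_T\le\delta\le1$, and let $u$ be smooth on $\R^n\times[0,T]$ and solve \eqref{chart} in $B_{2\delta}\times[0,T]$. Assume that $\lambda$ is continuous and that
\[
|\nabla u|\le L,\qquad |\Psi|+|\nabla\Psi|\le L,\qquad \int_{t_1}^{t_2}|\lambda|\,dt\le L(t_2-t_1)^{\frac1{1+s}}\quad(0\le t_1<t_2\le T).
\]
Then there are $\alpha\in(0,1)$ and $C$, depending only on $n,s,L$, such that
\[
|\nabla u(x,t)-\nabla u(y,t)|\le C\big(|x-y|/\ell_t\big)^\alpha\qquad\text{for }x,y\in B_\delta,\ 0<t\le T .
\]
\end{proposition}

\begin{proof}
Fix $x_0\in B_\delta$ and $t_0\in(0,T]$, and write $\ell=\ell_{t_0}$. Let $\omega(\varrho)$ be the diameter of the image of $\bar B_\varrho(x_0)\times[t_0-\varrho^{1+s},t_0]$ under $p$, and let
\[
M=\max_{0<\varrho\le\ell}(\ell/\varrho)^\alpha\omega(\varrho).
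\]
The maximum is attained because $p$ is smooth. It is enough to bound $M$. We choose constants $A,a_0,\eps,N,\alpha$ in this order, depending only on $n,s,L$, and show that a large $M$ is impossible.

\smallskip
\emph{Step 1: rescaling.}
Let the maximum be attained at $\varrho$ and put $\omega=\omega(\varrho)$. Since $\omega\le2L$, we have $\ell/\varrho\ge N\ge2$ if $M$ is large. Replace $u$ by $\varrho^{-1}u(x_0+\varrho x,t_0+\varrho^{1+s}t)$, and rescale $\lambda$ and $\Psi$ accordingly. Then \eqref{chart} holds in $B_N\times[-2,0]$, with $\int_{-2}^0|\lambda|\le2L$, $|\Psi|\le L$ and $|\nabla\Psi|\le L\varrho^{1+s}$. Differentiating it, we obtain
\begin{equation}\label{peq}
\cP p=W\nabla\Psi,\qquad \cP:=\pa_t-\cL-b\cdot\nabla,\qquad b:=(\cN[u]+\lambda+\Psi)\,\frac pW .
\end{equation}

Choose a unit vector $e$ and a number $c_1$ such that $w=(e\cdot p-c_1)/\omega$ has maximum $\frac12$ and minimum $-\frac12$ on $Q_1=\bar B_1\times[-1,0]$. Since $\omega=M(\varrho/\ell)^\alpha\ge M\varrho$, we have
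\begin{equation}\label{weq}
|\cP w|\le C/M\quad\text{in }B_N\times[-2,0],\qquad |w|\le\max\{|x|,2\}^\alpha-\tfrac12\quad\text{in }\R^n\times[-2,0].
\end{equation}
The second bound follows from the maximality of $\varrho$ if $|x|\le\ell/\varrho$, and from $|x|^\alpha\omega\ge M\ge2L$ otherwise. Let
\[
\sigma(t)=\int_{B_1}\big(\tfrac14-w(x,t)\big)_+dx\le2|B_1| .
\]
Since $(\frac14-w)_++(\frac14+w)_+\ge\frac12$, we may assume, after changing the sign of $w$, that $\int_{-2}^{-1}\sigma\ge|B_1|/4$.

\smallskip
\emph{Step 2: the barrier.}
Let
\[
\psi(x)=(1+|x|^2)^{-\frac{n+1+s}2},\qquad \Phi=1+|p|^2,\qquad \Xi=\psi\Phi .
\]
We claim that there is $A$ such that
\begin{equation}\label{barrier}
\cP\Xi\le A(1+|\lambda|)\,\Xi\qquad\text{in }B_N\times[-2,0].
\end{equation}
Let $\Gamma$ be as in Lemma \ref{lem:Gamma} with radius $1$. We have
\[
\delta_z\Xi=2\psi\,p\cdot\delta_zp+\psi|\delta_zp|^2+\Phi\,\delta_z\psi+\delta_z\psi\,\delta_z\Phi .
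\]
Integrate this against $k(x,z)$ over $|z|<1$. The second term gives at least $c\psi\Gamma$. The first two derivatives of $\psi$ on $B_1(x)$ are bounded by $C\psi(x)$. So by Lemma \ref{lem:Gamma} the last two terms give at least $-C\psi(1+\Gamma^{1/2})$. For $|z|\ge1$ we use $\delta_z\Xi\ge-\Xi$ and $|\delta_zp|\le2L$. Altogether,
\[
\cL\Xi\ge2\psi\,p\cdot\cL p+\psi\big(c\Gamma-C\Gamma^{1/2}-C\big).
\]
Lemma \ref{lem:Gamma} also gives $|b|\le C(1+|\lambda|+\Gamma^{1/2})$. Hence
\[
\cP\Xi\le2\psi\,p\cdot\cP p+\psi\big(-c\Gamma+C\Gamma^{1/2}+C+C|\lambda|\big),
\]
and \eqref{barrier} follows from \eqref{peq} and Young's inequality.

\smallskip
\emph{Step 3: the maximum principle.}
There is $c_0>0$ such that $k(x,y-x)\ge c_0\psi(x)$ for all $x\in\R^n$ and $y\in B_1$. Let $m$ solve
\[
m'=a_0\sigma-A(1+|\lambda|)\,m,\qquad m(-2)=0 .
\]
Then $0\le m\le Ca_0$, and $m\ge ca_0$ on $[-1,0]$. Fix $a_0$ so small that $m\Xi\le\frac14$ and $a_0\Xi\le c_0\psi$. Then fix $\eps>0$ such that $m\Xi\ge5\eps$ on $Q_1$. Take $N\ge2$ so large that $m\Xi\le\eps$ for $|x|\ge N$, and $\alpha$ so small that $(2N)^\alpha\le1+\eps$. Consider
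\[
g=w+m\Xi-\eps(t+2)\qquad\text{on }\bar B_{2N}\times[-2,0].
\]
By \eqref{weq}, $g\le\frac12+2\eps$ where $t=-2$ or $|x|\ge N$. At a point of $Q_1$ where $w=\frac12$ we have $g\ge\frac12+3\eps$. So $g$ attains its maximum at some $(x_1,t_1)$ with $|x_1|<N$ and $t_1>-2$, where $\pa_tg\ge0$ and $\nabla g=0$.

At time $t_1$, the difference $g(x_1)-g(y)$ is nonnegative on $B_{2N}$, at least $(\frac14-w(y))_+$ on $B_1$, and at least $-|y|$ outside $B_{2N}$. Therefore at $(x_1,t_1)$
\[
\cP g\ge-\cL g\ge c_0\sigma\psi-CN^{-s}.
\]
On the other hand, \eqref{weq}, \eqref{barrier} and the equation for $m$ give
\[
\cP g\le C/M+a_0\sigma\,\Xi-\eps\le C/M+c_0\sigma\psi-\eps .
\]
Thus $\eps\le C/M+CN^{-s}$, with $C$ independent of $N$ and $\alpha$. If $N$ was chosen large enough, this bounds $M$.
\end{proof}

\section{$C^k$-estimates for the flow and uniqueness}

\begin{proposition}\label{prop:smooth}
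There is $\tau=\tau(n,s,r,R)>0$ such that every smooth solution on $[0,T]$, $T\le\tau$, with $E_0\in\cS(r,R)$ stays in $\cS(r/2,2R)$ and satisfies
\begin{equation}\label{smoothing}
\|h(t)\|_{C^k}\le C_k\ell_t^{1-k}\quad(k\ge1),\qquad \|H\|_\infty\le C\ell_t^{-s},\qquad \|h(t)-h(0)\|_\infty\le C\ell_t .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:star} we may use the charts of the class $\cS(r/2,2R)$, and we may assume $\ell_\tau\le\delta$. Say that $(R_\gamma)$ holds if the function $x\mapsto\nabla u(\ell_tx,t)$ is bounded in $C^\gamma(\R^n)$, uniformly over all charts and all $t\in(0,T]$. It suffices to have such a bound in $C^\gamma(B_1)$. Indeed, this says that the surfaces $\ell_t^{-1}\pa E_t$ are uniformly $C^{1+\gamma}$. The bound on $\R^n$ then follows from the implicit function theorem, since the functions $U$ are uniformly Lipschitz.

Lemma \ref{lem:forcing} and Proposition \ref{prop:holder} give $(R_\alpha)$. We decrease $\alpha$ so that $\alpha<1-s$ and $\alpha+js\notin\N$ for all integers $j\ge0$. Let $M=\sup_t\ell_t^s\|H_{E_t}\|_\infty$, which is finite.

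Assume $(R_\gamma)$ for some $\gamma=\alpha+js$. Fix a chart and $t_0\in(0,T]$, and with $\ell=\ell_{t_0}$ define
\[
v(x,t)=\ell^{-1}\big(u(\ell x,t_0t)-u(0,t_0t)\big),\qquad t\in[\tfrac12,1].
\]
By \eqref{chart}, $\pa_tv=\cA v+f$ in $B_2$. The coefficient is \eqref{coefficient} for $v$, and $f$ is the rescaling of $\ell^s\big(W(\lambda+\Psi)-\pa_tu(0,\cdot)\big)$. The coefficient is bounded in $C^\gamma$, and $\|f\|_{C^\gamma(B_2)}\le C(1+M)$. Lemma \ref{lem:schauder} yields
\begin{equation}\label{gain}
\|v(\cdot,1)\|_{C^{1+s+\gamma}(B_1)}\le C(1+M).
\end{equation}

First take $\gamma=\alpha$. Split the integral $\cN[v](0)$ at $|z|=\theta<1$ and use \eqref{gain} on the inner part. This bounds $\ell^s|H|$ at the centre of the chart by $C(1+M)\theta^\alpha+C\theta^{-s}$. The chart and $t_0$ are arbitrary, so for small $\theta$ we get $M\le C$. Now \eqref{gain} shows that $(R_\gamma)$ implies $(R_{\gamma+s})$, and induction gives the first estimate in \eqref{smoothing}. The last one follows by integrating \eqref{radial}.
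\end{proof}

\begin{remark}
With $\lambda=\Psi=0$, the same two proofs apply to entire graphs moving by $V=-H$. For a mollified Lipschitz datum the viscosity solution is smooth for $t>0$ \cite[Section 3]{CN0}. By the comparison principle it keeps its Lipschitz constant $L$ and depends continuously on the datum in $L^\infty$. Hence for \emph{every} Lipschitz datum the viscosity solution is smooth for $t>0$, with $\|\nabla^ku(t)\|_\infty\le C(n,s,k,L)\ell_t^{1-k}$. This answers the question from \cite{JL2} recalled in the introduction.
\end{remark}

Any solution starting from a Lipschitz set $E[h_0]$ of volume $|B_1|$ lies in a fixed class $\cS(r,R)$ for small $t$. Applying Proposition \ref{prop:smooth} from a time $t'>0$ and letting $t'\to0$, we see that it satisfies \eqref{smoothing}. The next lemma improves this on average.

\begin{lemma}\label{lem:littleo}
Every such solution satisfies $\|h(t)\|_{H^2(\Si^n)}=o(\ell_t^{-1})$ as $t\to0$.
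\end{lemma}

\begin{proof}
Write $\ell=\ell_t$. By \eqref{cov},
\[
\ell^{s-1}\big(P_s(E_0)-P_s(E_t)\big)=\frac12\int_{\R^{n+1}}\frac{f_{E_0}(\ell z)-f_{E_t}(\ell z)}\ell\,K(z)\,dz .
\]
Since $|E_t\triangle E_0|\le C\ell$, the fraction is bounded by $C\min\{|z|,1\}$. The function $f_{E_t}$ is subadditive, so for every integer $m\ge1$
\[
\frac{f_{E_t}(\ell z)}\ell\ge\frac{f_{E_t}(m\ell z)}{m\ell}\ge\frac{f_{E_0}(m\ell z)}{m\ell}-\frac Cm .
\]
Moreover $f_{E_0}(\theta z)/\theta\to\int_{\pa E_0}|z\cdot\nu|$ as $\theta\to0^+$. Hence the fraction has nonpositive upper limit for every $z$, and Fatou's lemma gives $P_s(E_0)-P_s(E_t)=o(\ell^{1-s})$. Therefore
\[
\|h(t)-h_0\|_{L^2}^2\le Ct\int_0^t\|V\|_{L^2}^2=Ct\big(P_s(E_0)-P_s(E_t)\big)=o(\ell^2).
\]
Let $\Pi$ be the projection onto spherical harmonics of degree at most $m/\ell$. Then
\[
\ell\|h(t)\|_{H^2}\le\ell\|\Pi h_0\|_{H^2}+Cm^2\ell^{-1}\|h(t)-h_0\|_{L^2}+Cm^{-1}\ell^2\|h(t)\|_{H^3}.
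\]
The first term tends to zero by dominated convergence, because $h_0\in H^1$. The second tends to zero as well, and the third is at most $C/m$ by \eqref{smoothing}. Since $m$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}(i)]
\emph{Existence.} Average $h_0$ over rotations close to the identity against a smooth weight, and dilate to restore the volume. This gives smooth functions $h_0^j\to h_0$, with $E[h_0^j]$ in a fixed class depending only on $r,R$. By (F1), each of these sets has a smooth evolution, which lies in a slightly larger class at small positive times. We apply Proposition \ref{prop:smooth} from such times. By \eqref{smoothing} and (F1), the evolutions exist beyond a uniform time $\tau$ and satisfy \eqref{smoothing} on $(0,\tau]$. A subsequence converges, in every $C^k$ and locally uniformly in $t>0$, to a solution of \eqref{radial} satisfying \eqref{smoothing}. The limit is smooth in time because $\mathcal F$ is smooth.

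\emph{Uniqueness.} Let $h_1,h_2$ be two solutions with the same initial datum, and let $d(t)=\|\log h_1-\log h_2\|_\infty$. By (F1) it is enough to show that $d=0$ for small $t$. Suppose that $\log h_1-\log h_2=d$ at some $\omega\in\Si^n$; the other case is symmetric. Then $E[h_1]\subset e^dE[h_2]$, and the two boundaries touch in the direction $\omega$. So $H_1\ge e^{-sd}H_2$ there, and $\nabla\log h_1=\nabla\log h_2$. By \eqref{radial} and \eqref{smoothing}, for a.e.\ $t$,
\begin{equation}\label{dprime}
d'\le\frac{\sqrt{1+|\nabla\log h_2|^2}}{h_2}\Big(e^{-d}(\lambda_1-e^{-sd}H_2)-(\lambda_2-H_2)\Big)\le C|\lambda_1-\lambda_2|+C\ell_t^{-s}d .
\end{equation}

To compare the multipliers, fix $t$ and consider $h_\theta=\theta h_1+(1-\theta)h_2$. The normal velocity $w$ of this deformation is bounded by $Cd$. Since $\int Jw=\int qw$, \eqref{variation} gives
\[
\frac d{d\theta}\bar H_{E[h_\theta]}=\frac1{\mathcal H^n(\pa E[h_\theta])}\int_{\pa E[h_\theta]}\big(\kappa(H-\bar H)-q\big)w .
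\]
Here $|H|\le C\ell_t^{-s}$ by Lemma \ref{lem:radial}(i), and $\int|\kappa|\le C\|h_\theta\|_{H^2}$. The integral $\int q$ is comparable to the squared $H^{\frac{1+s}2}$ seminorm of $\nu$, viewed as a function on $\Si^n$. Therefore
\[
\int q\le C\|\nu\|_{L^2}^{1-s}\|\nu\|_{H^1}^{1+s}\le C\|h_\theta\|_{H^2}^{1+s}.
\]
Lemma \ref{lem:littleo} now gives $|\lambda_1-\lambda_2|\le o(\ell_t^{-1-s})\,d=o(1/t)\,d$. By \eqref{dprime}, $d'\le d/(2t)$ for small $t$, so $t^{-1/2}d$ is nonincreasing. But $d\le Ct^{\frac1{1+s}}$, so $t^{-1/2}d\to0$ as $t\to0$. Hence $d=0$.
\end{proof}

Compactness and uniqueness also give continuous dependence:
\begin{equation}\label{continuity}
E[h_0^j]\in\cS(r,R),\quad h_0^j\to h_0\ \text{uniformly}\quad\Longrightarrow\quad h^j(t)\to h(t)\ \text{in }C^\infty\ \text{ for }t\in(0,\tau].
\end{equation}

\section{Convergence to the ball}

\begin{proof}[Proof of Theorem \ref{thm:star}(ii)]
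We may restart the flow at any time and apply part (i) with the parameters $r',R'$. Hence $T_{\max}=\infty$, and for $t\ge\tau$ a translate of $E_t$ has a height function which is bounded below and bounded in every $C^k$. In particular $V$ is bounded in every $C^k$.

Let $y(t)=\int_{\pa E_t}V^2$. By compactness and (F3), for every $\eta>0$ there is $\eps_0>0$ with the following property. If $t\ge\tau$ and $y(t)\le\eps_0$, then a translate of $E_t$ equals $E[h]$ with $\|h-1\|_{C^2}\le\eta$. Since $\int V=0$, \eqref{variation} gives
\[
y'=-2\iint(V(x)-V(x'))^2K(x-x')+2\int qV^2+\int\kappa V^3 .
\]
At such a time, $|q-sH_{B_1}|+|V|\le C\eta$. Pulling the integrals back to $\Si^n$ changes the kernel and the area element by factors $1+O(\eta)$. By \eqref{invariance} we also have $\int V\nu=0$. So the components of degree $0$ and $1$ of the pull-back of $V$ have norm at most $C\eta\|V\|_{L^2}$. By \eqref{spectrum},
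\[
y'\le-(2\mu-C\eta)\,y\le-\tfrac74\mu\,y
\]
once $\eta$ is fixed small enough. Since $\int_0^\infty y\le P_s(E_0)\le C$, there is $t_0\in[\tau,C]$ with $y(t_0)\le\eps_0$. From any such time on, $y(t)\le y(t_0)e^{-\frac74\mu(t-t_0)}$.

By interpolation $\|V\|_\infty\le Cy^{9/20}$, which is integrable in time. So $E_t$ converges to a ball $B_1(x_0)$. If $\eps_0$ is small, then $E_t=x_0+E[1+v(t)]$ for $t\ge t_0$, where $\|v\|_{C^1}\le\frac12$, $v$ is bounded in every $C^k$, and $\|v(t)\|_\infty\le C\int_t^\infty\|V\|_\infty$. A second interpolation, with exponent $\frac89$, gives
\begin{equation}\label{firstrate}
\|v(t)\|_{C^k}\le C_k\,y(t_0)^{2/5}e^{-\frac7{10}\mu(t-t_0)}\qquad\text{for }t\ge t_0 .
\end{equation}

By Lemma \ref{lem:radial}(ii), $\pa_tv=J_0v+Q$ with $\|Q\|_{C^0}\le Ce^{-\frac75\mu t}$. Since $Q$ is bounded in every $C^k$, interpolation gives $\|Q\|_{C^k}\le C_ke^{-\frac43\mu t}$. Fix $\mu'$ with $\mu<\mu'<\min\{\frac43\mu,\mu_3\}$, and let $\Pi_j$ be the projection onto harmonics of degree $j$. For $j=0,1$ we have $\Pi_jv(t)=-\int_t^\infty\Pi_jQ$. Next,
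\begin{equation}\label{Y}
\frac d{dt}\big(e^{\mu t}\Pi_2v\big)=e^{\mu t}\Pi_2Q ,
\end{equation}
so $e^{\mu t}\Pi_2v$ has a limit $Y$, with $\|Y\|_\infty\le C$ and $\Pi_2v-e^{-\mu t}Y=O(e^{-\frac43\mu t})$. By Duhamel's formula, the part of $v$ of degree at least $3$ is $O(e^{-\mu't})$ in every Sobolev norm. This proves \eqref{expansion}.
\end{proof}

We turn to condition (b).

\begin{lemma}\label{lem:geometry}
A bounded open set $E$ satisfies the inequality in \textup{(b)} if and only if
\begin{equation}\label{bprime}
|x|^2-|y|^2\le2\rho|x-y|\qquad\text{for all }x\in E,\ y\notin E .
\end{equation}
If moreover $|E|=|B_1|$ and $\rho<\rho'<\rho_n$, then $\bar B_{\rho'}\subset E$ and $E\in\cS(r,2)$ with $r=\frac12\sqrt{\rho'^2-\rho^2}$.
\end{lemma}

\begin{proof}
With $e=(x-y)/|x-y|$, the inequality in \eqref{bprime} reads $\frac{x+y}2\cdot e\le\rho$. Move $x$ and $y$ in the direction $e$ until each first meets $\pa E$. This keeps their order and does not decrease the left side, so (b) implies \eqref{bprime}. The converse follows by continuity.

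Suppose that $y\notin E$ and $|y|\le\rho'$. If $y+\tau\omega\in E$ with $\tau>0$ and $\omega\in\Si^n$, then \eqref{bprime} gives $\tau\le2(\rho'-y\cdot\omega)$. Thus
\[
|E|\le\frac{2^{n+1}}{n+1}\int_{\Si^n}(\rho'-y\cdot\omega)^{n+1}d\omega\le\Big(\frac{\rho'}{\rho_n}\Big)^{n+1}|B_1| ,
\]
because the integral is a convex radial function of $y\in\bar B_{\rho'}$. This is a contradiction, so $\bar B_{\rho'}\subset E$. There is also $y\notin E$ with $|y|\le1$, and \eqref{bprime} gives $|x|\le1+2\rho<2$ on $E$.

Finally let $x\in E$ and $z\in B_r$, and suppose that a point $y$ of the segment $[z,x]$ is not in $E$. Then $|y|>\rho'$, and so $y\cdot e\ge\sqrt{\rho'^2-r^2}>\rho$. This contradicts \eqref{bprime}. Hence $E$ is star-shaped with respect to every point of $B_r$.
\end{proof}

Condition \eqref{bprime} says that for every half-space $\Omega=\{x\cdot e>a\}$ with $|e|=1$ and $a>\rho$, the reflection of $E\cap\Omega$ in $\pa\Omega$ lies in $E$. It is therefore preserved by smooth solutions, thanks to the following nonlocal form of the reflection principle of Chow and Gulliver \cite{CG}.

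\begin{lemma}\label{lem:reflection}
Let $(E_t)_{t\in[t_0,t_1]}$ be a smooth solution, $\Omega$ an open half-space, $y\mapsto y^*$ the reflection in $\pa\Omega$, and $F_t=E_t^*$. If $E_t\cap\Omega\subset F_t$ holds for $t=t_0$, then it holds for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
The sets $F_t$ solve \eqref{flow} with the same $\lambda$. For small $d>0$ the set $F_t^d=F_t+B_d$ is smooth. By \eqref{variation}, its curvature at $z+d\nu(z)$, $z\in\pa F_t$, is at least $H_{F_t}(z)-Ad$, where $A$ depends on the solution. Let $d=d(t)=\eps e^{(A+1)(t-t_0)}$ with $\eps$ small, and suppose that there is a first time at which $\bar E_t\cap\bar\Omega\not\subset F_t^d$. Since $\bar E_t\cap\pa\Omega\subset\bar F_t$, the boundaries touch at a point $x=z+d\nu(z)\in\Omega$. Comparing the velocities there gives
\[
H_{E_t}(x)\le H_{F_t}(z)-(A+1)d<H_{F_t^d}(x).
\]
Let $\varphi=\chi_{F_t^d}-\chi_{E_t}$. For a.e.\ $y\in\Omega$ we have $\varphi(y)\ge0$ and $\varphi(y^*)\ge\chi_{E_t}(y)-\chi_{F_t}(y)\ge-\varphi(y)$. Hence
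\[
H_{E_t}(x)-H_{F_t^d}(x)=2\int\varphi(y)K(x-y)\,dy\ge2\int_\Omega\varphi(y)\big(K(x-y)-K(x-y^*)\big)dy\ge0,
\]
a contradiction. We conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\emph{Case} (a). The set $E_0$ belongs to some $\cS(r,R)$, so Theorem \ref{thm:star}(i) applies. Approximate $E_0$ by smooth convex sets of the same volume. By (F2) and \eqref{continuity}, $E_t$ is convex for small $t$, and then by (F2) for all $t<T_{\max}$. Moreover $P_s(E_t)\le P_s(E_0)$, which is bounded in terms of the diameter. So by (F2), Theorem \ref{thm:star}(ii) applies.

\smallskip
\emph{Case} (b). By Lemma \ref{lem:geometry}, Theorem \ref{thm:star}(i) applies and $h_0\ge\rho'>\rho$. For a set $E[h]$ with $h>\rho$, condition (b) is equivalent to
\begin{equation}\label{bheight}
|h(\omega)-h(\omega')|\le\frac{2\rho\sqrt{h(\omega)h(\omega')}}{\sqrt{(h(\omega)+h(\omega'))^2-4\rho^2}}\,|\omega-\omega'|\qquad\text{for all }\omega,\omega'\in\Si^n .
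\end{equation}
The fraction is continuous in $h(\omega),h(\omega')$ and strictly increasing in $\rho$. So \eqref{bheight} survives, with $\rho+o(1)$ in place of $\rho$, under averaging over rotations close to the identity and under perturbations which are small in $C^1$. By (F1), the approximating flows in the existence proof thus satisfy (b) with $\rho+o(1)$ at small positive times. By Lemma \ref{lem:reflection} they do so on $(0,\tau]$. In the limit, $E_t$ satisfies (b) on $(0,\tau]$, and by Lemma \ref{lem:reflection} for all $t<T_{\max}$. Lemma \ref{lem:geometry} shows that Theorem \ref{thm:star}(ii) applies.

\smallskip
\emph{Optimality.} Let $Y_0\ne0$ be a spherical harmonic of degree two, and let $h_0=c_\eps(1+\eps Y_0)$, where $c_\eps=1+O(\eps^2)$ normalizes the volume. For small $\eps$ the set $E[h_0]$ is smooth and convex, and it satisfies (b) with $\rho=C\eps$. By uniqueness $E_t=-E_t$, so $x_0=0$. By \eqref{bheight} and the volume constraint, $v=h-1$ satisfies $\|v(t)\|_{C^1}\le C\eps$ for all $t$. On $(0,\tau]$, \eqref{smoothing} gives
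\[
\|v\|_{C^2}\le C\|v\|_{C^1}^{3/4}\|v\|_{C^5}^{1/4}\le C\eps^{3/4}\ell_t^{-1},\qquad\text{so}\qquad \|Q\|_{C^0}\le C\eps^{7/4}\ell_t^{-1},
\]
and $\ell_t^{-1}$ is integrable at $0$. In particular $y(\tau)\le C\eps^{3/2}$. Then \eqref{firstrate} with $t_0=\tau$ gives $\|Q\|_{C^0}\le C\eps^{6/5}e^{-\frac75\mu t}$ for $t\ge\tau$. Integrating \eqref{Y} over $(0,\infty)$, we obtain $Y=\eps Y_0+O(\eps^{6/5})$, which is nonzero for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}(iii)]
Suppose that the claim fails for a sequence $E_0^j\in\cS(r,R)$ with $|\operatorname{conv}(E_0^j)\setminus E_0^j|\to0$. Along a subsequence the height functions converge uniformly, and the limit set $E_0$ is convex. Its flow $E_t$ is global and stays in a fixed class up to translations. Using \eqref{continuity} finitely many times, we see that for every $t_1>0$ and all large $j$ the flows $E_t^j$ exist on $(0,t_1]$ and stay in a fixed class up to translations. Moreover $E_{t_1}^j\to E_{t_1}$ smoothly. If $t_1$ is large, then $E_{t_1}^j-x_0$ satisfies (b) with $\rho=\frac13$ for large $j$, by \eqref{expansion} and \eqref{bheight}. By Lemmas \ref{lem:geometry} and \ref{lem:reflection}, part (ii) applies to $E_0^j$, a contradiction.
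\end{proof}

\appendix
\section{A star-shaped set which becomes singular}

We prove Theorem \ref{thm:pinch}. The mechanism is the attraction between two nearby sheets, used in \cite{CSV1} for the unconstrained flow. The additional task is to control the multiplier. By scaling, the volume need not be normalized. Write $x=(x',x_{n+1})$ and let
\[
E_0=\{f<\eps^2\},\qquad f(x)=x_{n+1}^2-a^2|x'|^2+|x|^4 ,
\]
where $a=a(n,s)\in(0,1)$ is fixed below and $\eps$ is then taken small. On $\pa E_0$ we have $x\cdot\nabla f=2\eps^2+2|x|^4>0$, so $E_0=E[h_0]$ with $h_0$ smooth. Also $c\le|E_0|\le C$, and $|\nabla f|\ge c|x|$ on $\pa E_0$. Hence at each $x\in\pa E_0$ there are interior and exterior tangent balls of radius $c|x|$. These constants do not depend on $\eps$.

Let $\ell=\eps/a^2$ and $\tau=3\eps\ell^s$. Assume for contradiction that the solution exists on $(0,\tau]$, and set $\Lambda(t)=\int_0^t\lambda$.

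\smallskip
\emph{Step 1: $|\Lambda|<\eps$ on $[0,\tau]$.}
Otherwise let $t$ be the first time with $|\Lambda(t)|=\eps$. Put $r_1=\eps^{3/4}$ and $r_0=cr_1$. Every point outside $B_{2r_1}\cup\pa E_0$ lies in a ball of radius $r_0$ which does not meet $\pa E_0$. By the comparison principle, if such a ball lies in $E_0$, then the concentric ball of radius $r_0+\Lambda(t)-Cr_0^{-s}t$ lies in $E_t$. If it lies outside $E_0$, then the concentric ball of radius $r_0-\Lambda(t)-Cr_0^{-s}t$ does not meet $E_t$. Note that $r_0^{-s}\tau=o(\eps)$. Therefore
\[
(E_0+B_{\eps/2})\setminus B_{3r_1}\subset E_t\quad\text{if }\Lambda(t)=\eps,\qquad
(E_t\setminus B_{3r_1})+B_{\eps/2}\subset\bar E_0\quad\text{if }\Lambda(t)=-\eps .
\]
In both cases $|E_t|=|E_0|$ and the Brunn--Minkowski inequality give $c\eps\le Cr_1^{n+1}\le C\eps^{3/2}$, which is false for small $\eps$.

\smallskip
\emph{Step 2: an outer barrier.}
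For $A=A(n,s)$ to be chosen, let
\[
R(t)=\ell-A\ell^{-s}t-\Lambda(t),\qquad g(t)=2\eps-\ell^{-s}t+\Lambda(t).
\]
Let $U_t$ be the union of the two balls of radius $R(t)$ centred at $\pm(R(t)+g(t))e_{n+1}$. By Step 1, $g\le3a^2\ell$, and $g$ has a first zero $t_*<\tau$. If $(3A+1)a^2\le\frac12$, then also $\ell/2\le R\le2\ell$. The set $\bar E_0$ lies in $\{|x_{n+1}|\le\eps+a|x'|\}$, whose distance from the initial centres is $\ell\sqrt{1+a^2}$. So $\bar U_0\cap\bar E_0=\emptyset$.

Suppose that $\bar U_t$ first touches $\bar E_t$ at a time $t<t_*$. By symmetry we may assume that this happens at a point $x$ of the upper sphere, at an angle $\theta$ from its south pole. Then $x_{n+1}=g+R(1-\cos\theta)$, and the outer normal velocity of $U_t$ at $x$ is
\[
-\lambda+\ell^{-s}\big(\cos\theta-A(1-\cos\theta)\big).
\]
It must be at least $-\lambda+H_{E_t}(x)\ge-\lambda-H_{U_t}(x)$. The lower ball contains a set of measure $c\,x_{n+1}^{n+1}$ within distance $3x_{n+1}$ of $x$, so $H_{U_t}(x)\le C\ell^{-s}-c\,x_{n+1}^{-s}$. We obtain
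\[
A(1-\cos\theta)+c_1(\ell/x_{n+1})^s\le C_1,
\]
where $c_1,C_1$ depend only on $n,s$. In particular $x_{n+1}\ge\delta_1\ell$ with $\delta_1=(c_1/C_1)^{1/s}$. If $3a^2\le\delta_1/2$, it follows that $1-\cos\theta\ge\delta_1/4$. This is impossible for $A=4C_1/\delta_1$. We fix this $A$, and then $a$ satisfying the two conditions above.

\smallskip
Thus $U_t$ does not meet $E_t$ up to the time $t_*$, when $0\in\bar U_{t_*}$. Since $0\in E_0$, there is a time at which $0\in\pa E_t$. But $E_t=-E_t$ by uniqueness, so $\nu(0)=-\nu(0)$. This contradiction proves Theorem \ref{thm:pinch}. \qed

\end{document}
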